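\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\eps}{\epsilon}
\newcommand{\co}{\chi_{\rm out}}
\newcommand{\ci}{\chi_{\rm in}}

\begin{document}

\title{\bf The Critical Exponent of Spherically Symmetric Scalar Field Collapse near Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the behaviour of the critical exponent $\gamma$ and the echoing period $\Delta$ of massless scalar collapse as the spacetime dimension $D$ decreases to three. The method is a matched asymptotic expansion for large $L=\ln[1/(D-3)]$. The threshold solution is a standing wave, confined by a wall at its own Schwarzschild radius, that loses mass in short bursts. The fine-structure period is $\Delta/2\gamma\simeq \pi L/2j$, where $j$ is the first zero of $J_0$, while $\Delta$ and $\gamma$ vanish as $L^{-1/3}$ and $L^{-4/3}$. Over any fixed number of echoes all coefficients are given explicitly. For the exactly self-similar solution the same laws follow, the last two up to a factor $L^{o(1)}$, from a non-resonance hypothesis that we check for consistency but do not prove.
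\end{abstract}

\maketitle

\section{Introduction}

A massless scalar field tuned to the threshold of black hole formation behaves in a universal way, as Choptuik found numerically \cite{choptuik,review}. If $a$ labels a family of spherically symmetric initial data and $a_*$ is the threshold, the radius of the black hole scales as
\be
R_{ah}\propto (a-a_*)^\gamma .
\ee
The threshold solution repeats itself on scales that shrink by a factor $e^{\Delta}$, and $1/\gamma$ is the growth rate of its unstable mode \cite{kha}. The echoes leave a fine structure in the plot of $\ln R_{ah}$ against $\ln(a-a_*)$, with period \cite{fine}
\be
T=\Delta/2\gamma .
\ee

These numbers depend on the dimension $D$, which can be treated as a real parameter. Sorkin and Oren \cite{sorkin} measured them up to $D=11$, and Bland et al.\ \cite{bland} measured $\gamma$ for $3.5\le D\le 14$. The latter fitted their data with two formulas, one finite at $D=3$ and one divergent there, and left the choice open.

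The large $D$ end has since been studied analytically \cite{eeg1} and numerically up to $D=200$ \cite{eeg2}. The evidence collected in \cite{eeg2} points to $\Delta\to1.64$ and $\gamma\to1/2$. At the other end, Bland \cite{thesis} made measurements down to $D=3.02$, and Ecker, Ecker, Grumiller and Jechtl \cite{eegj} constructed the critical solution accurately down to $D=3.05$. They began an expansion in $D-3$ and suggested that $\Delta$ and $\gamma$ both tend to zero. The conjecture for $\Delta$ is listed as open in \cite{eeg2}, and we know of no derivation of the limiting behaviour of either quantity.

Here we give such a derivation. Let
\be
\eps=D-3,\qquad L=\ln(1/\eps),
\ee
and let $j=2.4048\ldots$ be the first zero of the Bessel function $J_0$. As $D\to3^+$ we find
\bea
T&\simeq&{\pi\over 2j}\,L\approx 0.653\,L, \label{mainT}\\
\Delta&\simeq&2C\,j^{-2/3}L^{-1/3}, \label{mainD}\\
\gamma&\simeq&{2C\over\pi}\,j^{1/3}L^{-4/3}, \label{maing}
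\eea
where $C$ is the positive number defined in (\ref{C}). Thus $\Delta$ and $\gamma$ do vanish, but more slowly than any power of $D-3$.

The derivation is a formal matched asymptotic expansion and is not a theorem about the full field equations. It gives (\ref{mainT})--(\ref{maing}) for a family of near-critical data followed through any fixed number of echoes. To pass to the exactly self-similar solution we need a non-resonance hypothesis, stated in Sec.~\ref{results}. Equation (\ref{mainT}) is then unchanged, and $C$ is replaced by a factor $L^{o(1)}$.

We begin with the field equations and identify the large parameter. We then solve them in three overlapping regions, and finally extract $\gamma$ and $\Delta$ and discuss the result.

\section{Formalism}

We normalize the scalar field $\chi$ so that $R_{\mu\nu}=(D-2)\partial_\mu\chi\partial_\nu\chi$, and write
\be
ds^2=-{W\over\eps}\,du\,dv+r^2d\Omega_{(D-2)} .
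\ee
It is convenient to define
\be
N\equiv{|\nabla r|^2\over\eps}=-{4r_ur_v\over W},
\ee
where subscripts denote derivatives. The field equations are
\bea
&&r_{uv}=-{W\over4r}(1-\eps N), \label{ea}\\
&&\left({r_u\over W}\right)_u=-{r\chi_u^2\over W},\qquad
\left({r_v\over W}\right)_v=-{r\chi_v^2\over W}, \label{eb}\\
&&2r\chi_{uv}+(1+\eps)(r_u\chi_v+r_v\chi_u)=0, \label{ec}\\
&&(\ln W)_{uv}=(1+\eps)\left[{W(1-\eps N)\over4r^2}-\chi_u\chi_v\right]. \label{ed}
\eea
Regularity requires $N=1/\eps=e^L$ at $r=0$, and an apparent horizon has $N=0$. We measure the mass inside a sphere by its Schwarzschild radius $r_h$, defined by $1-\eps N=(r_h/r)^\eps$.

Equations (\ref{ea}) and (\ref{eb}) give
\be
N_v=(1-\eps N){r_v\over r}-N\,{r\chi_v^2\over r_v}, \label{Nv}
\ee
and the same with $u$ in place of $v$. In an untrapped region of non-negative mass the first term is non-negative. Along an outgoing ray from the origin we therefore have
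\be
\ln N\ \ge\ L-\int{r\chi_v^2\over r_v}\,dv .
\ee
For $D=3$ the integral is Thorne's C-energy \cite{thorne}, up to normalization. It must reach about $L$ before $N$ can fall to order one. This identifies $L$ as the large parameter, and we will look for fields of amplitude $\sqrt L$.

The terms with an explicit $\eps$ in (\ref{ea})--(\ref{ed}) are negligible to all orders in $1/L$, and we drop them. (The product $\eps N$ is not small near the origin, but there it multiplies $W=O(\eps)$.) The dimension then enters only through the condition $N=e^L$ at $r=0$. Where $\eps N\ll1$ we have $N=\ln(r/r_h)$, and (\ref{Nv}) becomes
\be
(\ln r_h)_u=-{4rr_v\chi_u^2\over W},\qquad
(\ln r_h)_v=-{4rr_u\chi_v^2\over W}. \label{mass}
\ee
The equations are invariant under a common rescaling of $r$, $u$ and $v$. We use this to set the total $r_h$ equal to one at the time under consideration.

\section{Asymptotic Method}

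We look for a solution with three regions: a nearly empty exterior, a cavity in which $N\gg1$, and between them a thin wall in which $N$ has a small minimum. We take $u$ and $v$ to be the retarded and advanced times of the exterior, and put $t=(u+v)/2$, $x=(v-u)/2$. The small quantity is the redshift $q$ between cavity and exterior, defined below. We assume that $\chi_u^2$ and $\chi_v^2$ are $O(q)$ outside the cavity. We will find that they are, and that $q$ ranges from order $L^{-1}$ to order $L^{-1/3}$.

{\it Exterior.} Up to corrections of order $q$, the geometry is the vacuum solution
\be
W=N=\ln r,\qquad dx=dr/N,
\ee
with $x-\ln N\to0$ as $r\to1$. For a test field proportional to $e^{-i\omega t}$, (\ref{ec}) becomes
\be
(N\partial_N)^2\chi+\omega^2e^{2N}\chi=0. \label{ode}
\ee
We take the solution that is outgoing at large $r$. As $x\to-\infty$ it is proportional to $e^{i\omega x}+\rho(\omega)e^{-i\omega x}$. This defines the reflection amplitude $\rho$ and the transmission probability
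\be
\Gamma(\omega)=1-|\rho(\omega)|^2 .
\ee
The latter is positive for $\omega>0$ and tends to one at large $\omega$.

For small $\omega$, let $N_\omega\simeq\ln(1/\omega)$ be the large root of $\omega e^N=N$. Near $N=N_\omega$, (\ref{ode}) reduces to Bessel's equation, and $\chi\propto H_0^{(1)}(e^{N-N_\omega})$. Well below $N_\omega$, the solution is linear in $\ln N$. Matching the two forms gives
\be
\chi\propto\ln N-\ell,\qquad \ell\simeq\ln N_\omega+{i\pi\over2N_\omega}.
\ee
Comparison with $(1+\rho)+i\omega(1-\rho)x$ then gives
\be
\rho\simeq-1-2i\omega\ell,\qquad \Gamma\simeq{2\pi\omega\over\ln(1/\omega)}. \label{low}
\ee
This is the usual low frequency matching calculation \cite{dgm}. It shows that slow waves are reflected as if $\chi=0$ were imposed near $x=0$.

{\it Wall.} Where $W\ll1$ and $r$ is close to one, the terms in (\ref{ec}) and (\ref{ed}) without second derivatives have coefficients of order $q+W$. They can be neglected over the distances $|x|=O(\ln L)$ that we need. Hence
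\be
\chi=\co(u)+\ci(v),\qquad W=e^x ,
\ee
and $\ci$ is the reflection of $\co$, with amplitude $\rho$. Equation (\ref{ea}) integrates to
\be
r=W+\tfrac12\left[V(v)-U(u)\right], \label{rwall}
\ee
so that
\be
N={(W+U')(W+V')\over W}. \label{Nwall}
\ee
We define $q\equiv U'$. The constraints (\ref{eb}) become
\be
U''+\tfrac12U'=2\co'^{\,2},\qquad V''-\tfrac12V'=-2\ci'^{\,2}. \label{UV}
\ee
Similar equations govern the dynamical mirrors of two-dimensional dilaton gravity \cite{mirror}. Here the mirror is not put in by hand.

The homogeneous solution $V\propto e^{v/2}$ is not an independent degree of freedom. Adding a constant to $e^{-u/2}$ preserves the form of $W\,du\,dv$, and in (\ref{rwall}) it only adds a multiple of $e^{v/2}$ to $V$. When this changes $V$ by $O(q)$, it changes $u$ by only $O(q)$ in the region $W\sim1$, which is within the accuracy of the exterior coordinates. We use this freedom to keep $V'$ bounded:
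\be
V'=2\int_v^\infty e^{(v-\bar v)/2}\,\ci'(\bar v)^2\,d\bar v .
\ee

For $q\ll W\ll1$ the wall solution matches the exterior. There (\ref{rwall}), (\ref{Nwall}) and (\ref{mass}) give
\bea
r_h&\simeq&r-N\simeq\tfrac12(V-U)-U'-V', \label{rh}\\
{d\ln r_h\over dt}&=&-2\left(\co'^{\,2}-\ci'^{\,2}\right). \label{loss}
\eea

{\it Cavity.} For $N\gg1$, (\ref{ea}) gives $r_{uv}=r_ur_v/(rN)$, which is negligible. Thus $r=(V-U)/2$, and this matches (\ref{rwall}) for $W\ll q$. With the cavity time $\eta=(U+V)/2$, (\ref{ec}) is the flat wave equation in $2+1$ dimensions,
\be
\chi_{\eta\eta}=\chi_{rr}+\chi_r/r .
\ee
The first term in (\ref{Nv}) is also negligible, so
\be
N=e^{L-E},\qquad E=\int_0^r\left(\chi_\eta^2+\chi_r^2\right)r\,dr. \label{E}
\ee

There are three matching conditions. First, by (\ref{rh}), the edge of the cavity lies at $r=r_h+O(q\ln q)$. Second, (\ref{E}) must agree with $N=U'V'/W$. Continuing both forms to $x=0$ gives
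\be
U'V'=e^{L-E}, \label{energy}
\ee
so that the total energy of the cavity is $E=L+O(\ln L)$. Third, $\co(u)=F(U(u))$, where $F'$ is the value of $\chi_U$ at the edge. Since $\co'=qF'$ and $U''=q\,dq/dU$, the first equation of (\ref{UV}) becomes linear:
\be
{dq\over dU}=2F'^2q-{1\over2}. \label{q}
\ee
Two rearrangements of it will be useful:
\bea
du&=&4F'^2dU-2\,d\ln q, \label{du}\\
2\co'^{\,2}du&=&\tfrac12dU+dq . \label{flux}
\eea

As long as $F'$ is of order $\sqrt L$ and varies on the unit scale in $U$, the bounded solution of (\ref{q}) is $q\simeq1/(4F'^2)=O(1/L)$. The exterior then sees frequencies of order $1/L$, and (\ref{low}) gives $\chi=0$ at the edge to leading order. The cavity therefore has a fixed Dirichlet wall at $r=r_h$. Its lowest mode with energy $L$ is
\be
\chi={\sqrt{2L}\over jJ_1(j)}\,J_0(jr)\sin j(\eta-1). \label{mode}
\ee
At the wall $\chi_U=-\chi_r/2$, so
\be
F'=\sqrt{L/2}\,\sin jU. \label{F}
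\ee
The reason for choosing the lowest mode is given in the next section. By (\ref{flux}) and (\ref{low}), the fraction of $r_h$ radiated in this regime is only $O(1/L\ln L)$ per period.

{\it Instability.} Equation (\ref{q}) has exactly one bounded positive solution,
\be
q_*(U)={1\over2}\int_U^\infty\exp\Big(-2\int_U^{\bar U}F'^2\Big)\,d\bar U. \label{qstar}
\ee
Every other solution satisfies
\be
q-q_*\propto\exp\Big(2\int_0^UF'^2\Big). \label{grow}
\ee
If $q<q_*$, then $q$ vanishes at a finite $U$, with slope $-1/2$. The exterior time $u=\int dU/q$ diverges there, so this ray is the event horizon of a black hole of radius $r_h$. If $q>q_*$, the minimum of (\ref{Nwall}) rises until the wall no longer confines the field. Thus $q_*$ is the threshold.

For time-symmetric initial data $U'=V'$, and (\ref{energy}) gives $q=e^{(L-E)/2}$. The amplitude $a$ of the mode (\ref{mode}) is therefore a tuning parameter, with $q-q_*\propto a_*-a$ initially.

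In (\ref{grow}) we held $F$ fixed. The perturbation does alter the ingoing wave, but this returns through the origin only after a cavity time $2$, when (\ref{grow}) has grown by a factor exponential in $L$. Backscattering near the wall is a relative correction of order $q$. Neither affects the leading growth rate.

Over a half period the perturbation thus grows by $e^T$, where
\be
T=2\int_0^{\pi/j}F'^2\,dU={\pi L\over2j}. \label{T}
\ee
By (\ref{du}) a half period lasts an exterior time $2T$. The growth rate in exterior time is therefore $1/2r_h$, the surface gravity of the black hole that is about to form. The mechanism is related to the blue-shift instability of \cite{christodoulou}.

{\it Bursts.} The approximation $q\simeq1/(4F'^2)$ fails at the zeros of (\ref{F}). Near $U=0$ we have $2F'^2\simeq j^2LU^2$, and we rescale:
\be
\delta=(j^2L)^{-1/3},\qquad U=\delta\,y,\qquad q=\delta\,Q(y). \label{delta}
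\ee
Equation (\ref{q}) becomes
\be
{dQ\over dy}=y^2Q-{1\over2}. \label{Q}
\ee
In terms of
\be
I(y)=\int_y^\infty e^{-z^3/3}\,dz ,
\ee
its bounded solution and the exterior time are
\be
Q=\tfrac12e^{y^3/3}I(y),\qquad u=-2\ln I(y).
\ee
As $|y|\to\infty$ we have $Q\simeq1/2y^2$, which matches $1/(4F'^2)$, and $u\simeq2y^3/3$. The wave incident on the exterior is
\be
\co'=\sqrt{\delta/2}\;g(u),\qquad g=yQ. \label{g}
\ee
It changes sign in an exterior time of order one, so a finite part of it is transmitted. Since $g\,du=y\,dy$, its Fourier transform is
\be
\hat g(\omega)=\int_{-\infty}^\infty y\,I(y)^{-2i\omega}\,dy .
\ee
By (\ref{loss}) and Parseval's theorem, the burst lowers $\ln r_h$ by
\be
\sigma=C\delta, \label{sigma}
\ee
where
\be
C={1\over\pi}\int_0^\infty\Gamma(\omega)\,|\hat g(\omega)|^2\,d\omega . \label{C}
\ee
The tails $g\simeq(12u)^{-1/3}$ give $\hat g=O(\omega^{-2/3})$ at small $\omega$, where (\ref{low}) makes the integral converge. It converges at large $\omega$ because $dg/du$ is square integrable. Hence $C$ is finite, positive and independent of $D$.

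After the burst the Dirichlet condition is restored at the new value of $r_h$. The wall has moved while $\chi_r^2$ was only of order $1/\delta$, so it has changed $E$ by $O(1)$, in agreement with (\ref{energy}). The cycle then repeats on a scale smaller by $e^{-\sigma}$, with $\chi$ reversed in sign. Table~\ref{tab} collects the orders of magnitude. They confirm the assumptions made at the start of this section, and show that the bursts dominate the mass loss.

\begin{table}[h]
\begin{tabular}{||l||c|c||}
\hline
 & Between bursts & During a burst\\
\hline\hline
Cavity time & $\pi/j$ & $\delta$\\ \hline
Exterior time & $\pi L/j$ & $1$\\ \hline
$q$ and $\co'^{\,2}$ & $1/L$ & $\delta$\\ \hline
Decrease of $\ln r_h$ & $1/(L\ln L)$ & $\delta$\\ \hline
\end{tabular}
\caption{Scales in one half period of the threshold solution, with $r_h=1$ and $\delta=(j^2L)^{-1/3}$.}
\label{tab}
\end{table}

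\section{Results and Discussion}
\label{results}

A supercritical solution leaves the threshold when (\ref{grow}) becomes comparable to $q_*$. This takes $n\simeq-\ln(a-a_*)/T$ half periods, up to an additive constant, and the black hole then has $\ln R_{ah}\simeq-n\sigma$. The plot of $\ln R_{ah}$ against $\ln(a-a_*)$ is therefore a staircase, with steps of length $T$ and height $\sigma$. It follows that
\be
\Delta=2\sigma,\qquad\gamma=\sigma/T .
\ee
Substituting (\ref{T}), (\ref{delta}) and (\ref{sigma}) gives the results (\ref{mainT})--(\ref{maing}).

The vanishing of $\gamma$ does not depend on the details of the burst. For any superposition of Dirichlet modes with total energy $L$, the mean of $2F'^2$ is $L/2$. By (\ref{flux}), even a transparent barrier would lower $\ln r_h$ at a mean rate of only $1/2$ per unit $U$. The ratio of these rates gives $\gamma\lesssim1/L$.

We have so far treated each burst as isolated. A burst also sends a front of width $\delta$ into the cavity, and this returns to the wall after cavity times $2,4,6,\ldots$ Later bursts occur at multiples of $\pi/j$. Unless one of these times coincides with a return, which would need $j/\pi$ to be rational, the front only displaces the zeros of $F'$ by $O(\delta)$ and changes the slope there by a relative amount $O(\delta)$. With that proviso, (\ref{mainT})--(\ref{maing}) hold through any fixed number of echoes as $L\to\infty$.

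{\it Overtones.} We next show that in this regime the lowest mode is the only one with a single instability. For a cavity of radius $R$, expand $\chi=\sum c_me_m$ in Dirichlet modes with
\be
\int_0^Re_m^2\,r\,dr=1,\qquad e_m'(R)=\sqrt2\,j_m/R^2,
\ee
where $j_m$ is the $m$th zero of $J_0$. Put $X_m=\sqrt2j_mc_m/R$ and $Y_m=\sqrt2\,dc_m/d\eta$. Then
\be
E=\tfrac12\sum(X_m^2+Y_m^2),\qquad R\chi_r(R)=\sum X_m .
\ee

For fixed $m$, a burst is a sudden change $R\to(1-\sigma)R$ that leaves $\chi$ and $\chi_\eta$ unchanged outside a thin layer. By Green's identity, the new $e_m$ has overlap $2\sigma j_mj_k/(j_m^2-j_k^2)$ with the old $e_k$ when $k\ne m$. To first order in $\sigma$ the jumps are therefore
\bea
{[X_m]}&=&\sigma X_m+2\sigma\sum_{k\ne m}{j_m^2X_k\over j_m^2-j_k^2}, \label{jX}\\
{[Y_m]}&=&2\sigma\sum_{k\ne m}{j_mj_kY_k\over j_m^2-j_k^2}. \label{jY}
\eea

Let mode $p$ carry the energy, so that $X_p=0$ and $Y_p=\pm\sqrt{2L}$ at a burst. Perturb mode $m$, retuning the amplitude so that $q=q_*$. The perturbation acts on the burst in two ways.

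It first delays the burst by $\eta_1=-X_m/j_pY_p$. At that time $X_p=-X_m$, which adds $-2\sigma j_m^2X_m/(j_m^2-j_p^2)$ to (\ref{jX}). The delay of the $k=p$ kick in (\ref{jY}) adds $-j_m\eta_1$ times that kick to $X_m$. These two contributions cancel.

It also changes the slope of $F'$ at its zero by the fraction $j_mY_m/j_pY_p$. By (\ref{delta}) and (\ref{sigma}), $\sigma$ varies as the $-2/3$ power of this slope, and the kick in (\ref{jY}) changes accordingly. The perturbation therefore obeys
\be
[X_m]=\sigma X_m,\qquad [Y_m]=-{4\sigma\over3}{j_m^2\over j_m^2-j_p^2}\,Y_m .
\ee

Between bursts $(X_m,Y_m)$ rotates through the angle $\theta_m=\pi j_m/j_p$. Barring resonances among these angles, couplings to other modes enter only at second order in $\sigma$. The two multipliers are then complex conjugates, and their modulus is fixed by the determinant of the jump. The growth rate per e-fold of $r_h$ is
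\be
\lambda_m={1\over2}-{2\over3}\,{j_m^2\over j_m^2-j_p^2}. \label{lam}
\ee
For $p=1$ every overtone decays, with $\lambda_m<-1/6$. For $p>1$ each lower mode grows, with $\lambda_m>1/2$. Only the lowest mode has the single instability required of a critical solution, and we identify it with the branch found numerically in \cite{eegj}.

{\it Exact self-similarity.} We first check that the outgoing condition is the right one for the self-similar solution. On average $dr_h/du=-\sigma/2T=-\gamma/2$. Far from the wall the geometry is an outgoing Vaidya spacetime, whose ingoing rays obey $dr/du=-N/2$. A ray of constant $N$ thus has $Ne^{-N}=\gamma$, and the larger root gives the past light cone of the singularity. It lies at $x\simeq r/N=1/\gamma$, which is $1/2\Delta\gg1$ wavelengths from the wall. A self-similar ingoing wave would oscillate infinitely often as this cone is approached, so smoothness there leaves only the outgoing wave.

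The bursts, however, are no longer isolated. After about $1/\delta$ reflections an old front can return during a new burst and alter it at leading order. We have not solved the resulting problem. We assume instead the following.

\medskip
\noindent{\it Hypothesis.} The self-similar solution exists, and its overtones change (\ref{F}) by $O(K\delta\sqrt L)$, uniformly in $U$, with $1\le K=L^{o(1)}$.
\medskip

The relative change in (\ref{T}) is then $O(K\delta)$, so (\ref{mainT}) stands. Near a burst, $f=\sqrt{2\delta}\,F'$ obeys $|f-y|\le K$ after a constant is absorbed into $K$. It replaces $y$ in (\ref{Q}) and (\ref{g}), and (\ref{C}) becomes a functional $C[f]$. We now bound this above and below.

For $|y|\ge4K$, (\ref{qstar}) gives
\be
Q={1+O(K/|y|)\over2y^2},\qquad g={1+O(K/|y|)\over2y}. \label{tails}
\ee
By (\ref{du}) and (\ref{flux}), the remaining interval $|y|<4K$ lasts an exterior time $O(K^3)$ and contributes $O(K)$ to $\int g^2du$. If $u$ is measured from this interval, then $u=\frac23y^3[1+O(K/|y|)]$ outside it. At equal $u$, therefore, $g$ differs there by $O(K/y^2)$ from the profile $g_0$ of an isolated burst. Hence $\int(g-g_0)^2du=O(K)$. Since $\Gamma\le1$, the triangle inequality gives $C[f]=O(K)$.

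For the lower bound, let $\zeta(u)=\zeta_1(u/K^3)$. Here $\zeta_1$ is a fixed smooth odd function, non-negative for positive argument, with compact support far enough from the origin that (\ref{tails}) applies. Then $\int g\zeta\,du\gtrsim K^2$. Parseval's theorem, the Schwarz inequality and (\ref{low}) give
\bea
\Big(\int g\zeta\,du\Big)^2&\lesssim& C[f]\int_0^\infty{|\hat\zeta|^2\over\Gamma}\,d\omega\nonumber\\
&\lesssim& C[f]\,K^6\ln2K .
\eea
Together the two bounds read
\be
{1\over K^2\ln2K}\ \lesssim\ C[f]\ \lesssim\ K .
\ee
Under the hypothesis, the self-similar solution therefore has
\be
\Delta=L^{-1/3+o(1)},\qquad\gamma=L^{-4/3+o(1)} .
\ee

The hypothesis can be checked for consistency. By (\ref{jY}), each burst gives the modes $m\lesssim1/\delta$ kicks of size $\sigma\sqrt L/m$, with alternating sign. Higher modes are suppressed because the burst is smooth on the scale $\delta$. The periodic response to such kicks is larger by the factor $1/|2\cos(\theta_m/2)|$. The total change in $F'$ is thus at most of order $\sigma\sqrt L\,S$, where
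\be
S=\sum_{2\le m\lesssim1/\delta}{1\over m\,|\cos(\pi j_m/2j)|}.
\ee
If the phases are distributed like those of a generic sequence, $S$ is typically of order $\ln^2L$. With $\sigma=\delta L^{o(1)}$ this reproduces the size assumed in the hypothesis. It does not prove that the periodic solution exists. Returning fronts may also change the slow rates (\ref{lam}), so we do not claim that the exact solution has only one unstable mode.

{\it Comparison with earlier work.} Neither fit in \cite{bland} describes the limit found here: one tends to $0.33$ and the other to $-\infty$, whereas $\gamma$ tends to zero. Our result supports the conjecture of \cite{eegj} and supplies the rates. The bursts occupy only a fraction of order $1/L$ of the exterior period, which offers an explanation for the short-scale structure seen numerically as $D\to3$ \cite{eegj,eeg2}.

There is no conflict with the exponents of order one found at $D=3$ \cite{threed,jgc}. In those studies a negative cosmological constant makes horizons possible. It acts in a thin layer \cite{jgc}, much as the right side of (\ref{ea}) does here, but the two limiting problems are different.

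The accurate data of \cite{eegj} reach only $L\approx3$, where $\delta\approx0.4$ and corrections should be large. We have made no quantitative comparison with them and have not evaluated $C$ numerically. The cleanest test is (\ref{mainT}), which contains no undetermined constant: the slope of $\Delta/2\gamma$ against $\ln[1/(D-3)]$ should tend to $0.653$.

In summary, near three dimensions the threshold solution is a standing wave confined at its own Schwarzschild radius. It is unstable at the rate set by the surface gravity, and it shrinks through the bursts emitted when the pressure on the wall vanishes. The ratio of these two rates is the critical exponent, which vanishes as $[\ln(1/(D-3))]^{-4/3}$. The main open problems are to construct the periodic solution with the returning fronts included, and to justify the expansion rigorously.

\end{document}
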